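# A short proof that skew-amenability is not closed under extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juschenko and Schneider proved that skew-amenable topological groups are not closed under extensions, answering a question of Pestov. Their proof uses extensive amenability and the non-amenability of Monod's group of piecewise projective homeomorphisms. We prove their theorem in under a page, using only that $\mathbb Z$ is amenable and the free group $\mathbb F_2$ is not. We also give short, self-contained proofs of their general criterion for semidirect products and of their statement about Monod's group. A variant of our example is a Polish group that is skew-amenable but not amenable.

## 1. Introduction

For a topological group $G$, let $\mathrm{LUCB}(G)$ be the space of bounded functions $f\colon G\to\mathbb R$ such that
$$\sup_{g\in G}|f(gu)-f(g)|\to0\qquad\text{as }u\to e.$$
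The group $G$ is *skew-amenable* if $\mathrm{LUCB}(G)$ has a mean (a positive unital linear functional) invariant under left translations. A *mean on a set* $Z$ is a mean on $\ell^\infty(Z)$, or equivalently a finitely additive probability measure on all subsets of $Z$.

A group $G\le\mathrm{Sym}(X)$ carries the topology of pointwise convergence on the discrete set $X$. The pointwise stabilisers $G_E$ of finite sets $E\subseteq X$ form a base at $e$. For a group $A$, let $A^{(X)}$ be the discrete group of finitely supported maps $X\to A$, with $(g\cdot a)(x)=a(g^{-1}x)$. Semidirect products have the product topology and the multiplication $(a,g)(b,h)=(a\,(g\cdot b),gh)$.

Pestov [P2] asked whether skew-amenability is closed under extensions. The main theorem of Juschenko and Schneider [JS, §1] is the following negative answer.

**Theorem A.** *There are a set $X$ and a skew-amenable group $G\le\mathrm{Sym}(X)$ such that, for every non-trivial amenable group $A$, the group $A^{(X)}\rtimes G$ is not skew-amenable.*

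They obtain it from a general criterion and a specific example. To state the criterion, let $F$ be a functor from finite sets with injections to amenable groups, extended to all sets by direct limits. It is *tight* on $X$ if $F(X\setminus\{x\})\to F(X)$ is not onto for any $x\in X$. An example is $F(X)=A^{(X)}$ with $A$ non-trivial and amenable. An action of $G$ on $X$ is *extensively amenable* if $(\mathbb Z/2\mathbb Z)^{(X)}$ has a mean invariant under translations and under $G$.

**Theorem B** ([JS, Theorem 4.5]). *Let $G\le\mathrm{Sym}(X)$, and give $F(X)$ the discrete topology. If the action of $G$ on $X$ is extensively amenable, then $F(X)\rtimes G$ is skew-amenable. The converse holds if $F$ is tight on $X$.*

Their example is Monod's group $H$ [M1]. It consists of the homeomorphisms of $\mathbf P^1=\mathbb R\cup\{\infty\}$ that fix $\infty$ and are piecewise in $\mathrm{PSL}_2(\mathbb R)$, with finitely many pieces.

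**Theorem C** ([JS, Corollaries 8.3 and 8.5]). *The group $H\le\mathrm{Sym}(\mathbf P^1)$ is skew-amenable. For every non-trivial amenable group $A$, the group $A^{(\mathbf P^1)}\rtimes H$ is not skew-amenable.*

### Previously known proofs

We know of two routes to Theorem A.

The first is that of [JS]. Skew-amenability of $H$ comes from their theory of proximal simulation. The negative half comes from two theorems of Juschenko, Matte Bon, Monod and de la Salle [JMMS, Theorems 1.3 and 6.1]. The second of these says that the action of $H$ on the line is not extensively amenable, and it rests on the non-amenability of $H$. Monod proved that non-amenability first from the Carrière–Ghys theorem [M1, CG], and later from lattices in products of groups [M2].

The second route became available in 2026, when Thompson's group was shown to be non-amenable [OAI]. That proof uses a Lipschitz self-map of the Hilbert ball without approximate fixed points; see [KL, J] for accounts in terms of extensive amenability. By [JS, Corollaries 9.2 and 9.8], Thompson's group is therefore another example for Theorem A.

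Both routes depend on a non-amenability theorem for a group without non-abelian free subgroups.

### What is new

1. **A direct proof of Theorem A (§2).** We take $G=\mathbb F_2\wr\mathbb Z$ acting on $\mathbb F_2\times\mathbb Z$. The proof needs neither extensive amenability nor groups of homeomorphisms, and it is independent of the rest of the paper.
2. **A shorter proof of Theorem B (§3).** We write down the invariant mean directly. The proof in [JS] uses the extensive amenability of the affine action on $F(X)$, its stability under products, and a characterisation of skew-amenable isometry groups. We need none of these.
3. **An elementary proof of Theorem C (§4).** We reduce its negative half to the usual paradoxical decomposition of $\mathbb F_2$. The non-amenability of $H$ is not used.
4. **A Polish version of the example (§5).** This group is also skew-amenable but not amenable. Ozawa [Oz] found the first groups with that property, among unitary groups with the weak topology. We are not aware of an earlier Polish example.

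Several ingredients are borrowed. The group $\mathbb F_2\wr\mathbb Z$ and the use of its shift come from the co-amenability examples of Monod–Popa [MP] and Pestov [P1]. Pushing points towards infinity also underlies the arguments for $H$ in [M1, JS]. Averaging over supports, and the means $\mu_Y$ of §3, come from [JM, JMMS]. The use of free projective maps close to the identity goes back to von Neumann's paradox on the line [vN]; compare [CG, Lo].

## 2. Proof of Theorem A

**Lemma 1.** *Let $G$ be a topological group and $N$ a normal subgroup such that $G/N$ is amenable as an abstract group. Suppose that some $t\in G$ satisfies $t^{-k}nt^k\to e$ as $k\to+\infty$, for every $n\in N$. Then $G$ is skew-amenable.*

*Proof.* Fix a free ultrafilter $\omega$ on $\mathbb N$. For $f\in\mathrm{LUCB}(G)$ put
$$\bar f(g)=\lim_{k\to\omega}f(gt^k).$$
Since $gnt^k=gt^k\,(t^{-k}nt^k)$, uniform continuity gives $\bar f(gn)=\bar f(g)$ for $n\in N$. Thus $f\mapsto\bar f$ is a positive unital linear map into $\ell^\infty(G/N)$ that commutes with left translations. Compose it with an invariant mean on $G/N$. ∎

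**Lemma 2.** *Let a topological group $G$ act continuously by automorphisms on a discrete group $L$. If $L\rtimes G$ is skew-amenable, then $L$ has a mean $\mu$ invariant under left translations and under $G$.*

*Proof.* For $S\subseteq L$, the function $1_{S\times G}$ is invariant under right multiplication by the open subgroup $\{e\}\times G$. So it lies in $\mathrm{LUCB}(L\rtimes G)$. Let $\mu(S)$ be its value under a fixed left-invariant mean. Invariance follows from $(a,g)(S\times G)=(a\,(g\cdot S))\times G$. ∎

*Proof of Theorem A.* Let $X=\mathbb F_2\times\mathbb Z$. Let $N=\bigoplus_{\mathbb Z}\mathbb F_2$ and the shift $t$ act on $X$ by
$$n(\gamma,j)=(n_j\gamma,\,j),\qquad t(\gamma,j)=(\gamma,\,j+1).$$
They generate the group $G=N\rtimes\langle t\rangle\le\mathrm{Sym}(X)$. For $n\in N$ and $(\gamma,j)\in X$,
$$t^{-k}nt^k(\gamma,j)=(n_{j+k}\gamma,\,j)=(\gamma,j)\qquad\text{for all large }k.$$
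Since $G/N\cong\mathbb Z$, Lemma 1 shows that $G$ is skew-amenable.

Now let $A$ be any non-trivial group, and suppose that $A^{(X)}\rtimes G$ is skew-amenable. Let $\mu$ be the mean on $A^{(X)}$ given by Lemma 2. For $a\in A^{(X)}$, consider the finite set
$$s(a)=\{\gamma\in\mathbb F_2: a(\gamma,0)\ne e\}.$$
The set $\{a:s(a)=\varnothing\}$ is a proper subgroup of $A^{(X)}$. It is disjoint from one of its translates, so its measure is at most $1/2$. Hence
$$\nu(S)=\int_{\{a\,:\,s(a)\neq\varnothing\}}\frac{|S\cap s(a)|}{|s(a)|}\,d\mu(a)\qquad(S\subseteq\mathbb F_2)$$
is a finitely additive measure with total mass in $[1/2,1]$. We have $s(n\cdot a)=n_0\,s(a)$ for $n\in N$, so $\nu$ is left-invariant. This contradicts the non-amenability of $\mathbb F_2$. ∎

## 3. Proof of Theorem B

Write $L=F(X)$, and let $\mathcal P_f(X)$ be the set of finite subsets of $X$. For $Y\in\mathcal P_f(X)$, let $L_Y$ be the image of $F(Y)$ in $L$. Then $L$ is the directed union of the $L_Y$, and $g\cdot L_Y=L_{gY}$. Also $G_Y$ fixes $L_Y$ pointwise, so $G$ acts continuously on $L$.

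Consider three conditions.

- **(a)** There is a $G$-invariant mean $m$ on $\mathcal P_f(X)$ with $m\{Y:x\in Y\}=1$ for every $x\in X$.
- **(b)** The group $W=L\rtimes G$ is skew-amenable.
- **(c)** There is a mean $\mu$ on $L$ invariant under left translations and under $G$.

Lemma 2 gives (b)⇒(c). We prove (a)⇒(b) for every $F$, and (c)⇒(a) for tight $F$. Applied to the tight functor $(\mathbb Z/2\mathbb Z)^{(X)}$, these implications show that (a) is equivalent to extensive amenability. Applied to the given $F$, they then prove Theorem B.

**(c)⇒(a) for tight $F$.** This argument is essentially that of [JM, JMMS]. By tightness, $L^x=\bigcup_{Y\not\ni x}L_Y$ is a proper subgroup of $L$, so $\mu(L^x)\le1/2$. Put
$$s(a)=\{x\in X:a\notin L^x\}.$$
This set is finite, because $a\in L_Y$ implies $s(a)\subseteq Y$. The map $s$ is $G$-equivariant. So the push-forward $m_1=s_*\mu$ is $G$-invariant, and $m_1\{Y:x\notin Y\}\le1/2$ for every $x$.

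Define means $m_k$ on $\mathcal P_f(X)$ inductively by
$$m_{k+1}(\varphi)=\int\Big(\int\varphi(Y\cup Y')\,dm_1(Y')\Big)dm_k(Y).$$
Each $m_k$ is $G$-invariant and satisfies $m_k\{Y:x\notin Y\}\le2^{-k}$. Any weak-∗ cluster point satisfies (a).

**(a)⇒(b).** For each $n\ge0$, choose a left-invariant mean on $F(\{1,\dots,n\})$. By averaging, make it invariant under $\mathrm{Sym}(n)$ as well. If $|Y|=n$, push this mean forward to $L$ by $F(i)$, where $i\colon\{1,\dots,n\}\to X$ is an injection with image $Y$. The resulting mean $\mu_Y$ does not depend on $i$. It is invariant under left translation by $L_Y$, and $g_*\mu_Y=\mu_{gY}$.

Fix a finite set $E\subseteq X$. Put $U=\{e\}\times G_E$ and $\Omega=\{g|_E:g\in G\}$. Then $W/U$ is identified with $L\times\Omega$, on which $W$ acts by
$$(a,g)(b,\xi)=(a\,(g\cdot b),\,g\circ\xi).$$
The set $\Omega_Y=\{\xi\in\Omega:\xi(E)\subseteq Y\}$ is finite. It is non-empty whenever $E\subseteq Y$, hence for $m$-almost all $Y$. So
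$$\sigma_E(\varphi)=\int_{\{Y\,:\,\Omega_Y\ne\varnothing\}}\frac1{|\Omega_Y|}\sum_{\xi\in\Omega_Y}\mu_Y\big(\varphi(\cdot,\xi)\big)\,dm(Y)$$
defines a mean on $W/U$. It is $G$-invariant because $m$ is invariant and $\mu_Y$ and $\Omega_Y$ depend equivariantly on $Y$. It is $L$-invariant because each $a\in L$ lies in $L_Y$ for $m$-almost all $Y$.

Choose coset representatives $r\colon W/U\to W$, and put $M_E(f)=\sigma_E(f\circ r)$ for $f\in\mathrm{LUCB}(W)$. For $w\in W$ and $z\in W/U$, the elements $w\,r(z)$ and $r(wz)$ lie in the same left coset of $U$. Therefore
$$\big|M_E(f(w\,\cdot))-M_E(f)\big|\le\sup_{v\in W,\ u\in U}|f(vu)-f(v)|.$$
The right side tends to $0$ as $E$ increases. Any weak-∗ cluster point of the net $(M_E)$ is a left-invariant mean on $\mathrm{LUCB}(W)$. ∎

## 4. Proof of Theorem C

Each $h\in H$ agrees with an affine map on some half-line $[c,+\infty)$. This defines a homomorphism from $H$ to the affine group, which is solvable. Let $N$ be its kernel, so that $H/N$ is amenable, and let $t(x)=x+1$. For $n\in N$ and $x\in\mathbb R$,
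$$t^{-k}nt^k(x)=n(x+k)-k=x\qquad\text{for all large }k.$$
By Lemma 1, $H$ is skew-amenable. The same argument applies to every subgroup of $H$ containing $t$. This includes Monod's groups over unital subrings of $\mathbb R$, and Thompson's group in its action on the line.

Now suppose that $A^{(\mathbf P^1)}\rtimes H$ is skew-amenable. By (b)⇒(c)⇒(a), there is an $H$-invariant mean $m$ on the finite sets $Y\subseteq\mathbf P^1$ such that each given point lies in $m$-almost every $Y$. We obtain a contradiction by weighting points of $Y$ by the gaps that follow them.

**Step 1: a free group with small distortion.** View $\mathbf P^1$ as the circle of lines in $\mathbb R^2$, with normalised angular measure $\ell$. The angular derivative of $\gamma\in\mathrm{SL}_2(\mathbb R)$ at the line through a unit vector $v$ is $\|\gamma v\|^{-2}\le\|\gamma^{-1}\|^2$. Fix a transcendental $\theta\in(0,1/3)$ and put
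$$\alpha=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\\theta&1\end{pmatrix},\qquad C=(1+\theta)^2<2.$$
Then for every arc $I$,
$$\ell(\gamma I)\le C\,\ell(I)\qquad(\gamma\in\{\alpha,\beta\}).\tag{1}$$

The elements $\alpha,\beta$ freely generate a subgroup $\Gamma\le\mathrm{PSL}_2(\mathbb R)$. Indeed, a relation between them would be a polynomial identity in $\theta$ over $\mathbb Z$, and so would also hold for $\theta=2$. For $\theta=2$ they are free, by the classical ping-pong argument on $\{|x|<1\}$ and $\{|x|>1\}$.

Let $Z\subseteq\mathbf P^1$ be the set of points with trivial stabiliser in $\Gamma$. It is $\Gamma$-invariant. It is also dense: each non-identity element has at most two fixed points, so the complement of $Z$ is countable.

**Step 2: a mean on $Z$.** Let $Y$ be finite. For $y\in Y\cap Z$, let $I_Y(y)=[y,y^+)$ be the arc from $y$ to the next point $y^+$ of $Y\cap Z$ in the cyclic order. If there is no other point, take the whole circle. For $S\subseteq Z$ put
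$$\nu_Y(S)=\sum_{y\in Y\cap S}\ell(I_Y(y)),\qquad\nu(S)=\int\nu_Y(S)\,dm(Y).$$
Almost every $Y$ meets $Z$, so $\nu$ is a mean on $Z$.

Let $J=[p,q)$ be an arc with distinct endpoints in $Z$. Almost every $Y$ contains $p$ and $q$. For such $Y$, the arcs $I_Y(y)$ with $y\in Y\cap Z\cap J$ partition $J$. Hence
$$\nu(J\cap Z)=\ell(J).\tag{2}$$

**Step 3: the mean has small distortion.** We claim that
$$\nu(\gamma S)\le C\,\nu(S)\qquad(S\subseteq Z,\ \gamma\in\{\alpha,\beta\}).\tag{3}$$
Fix $\gamma$. Call $J=[p,q)$ *good* if $p<q$ are real points of $Z$ and $\gamma^{-1}\infty\notin[p,q]$.

First suppose that $S$ lies in a good arc $J=[p,q)$. Extend $\gamma|_{[p,q]}$ by a translation on each side, obtaining $h\in H$. Since $h=\gamma$ on $[p,q]$ and $\gamma Z=Z$,
$$hY\cap Z\cap[\gamma p,\gamma q]=\gamma\,(Y\cap Z\cap[p,q]).$$
If $p,q\in Y$, it follows that $I_{hY}(\gamma y)=\gamma I_Y(y)$ for all $y\in Y\cap S$. By (1), $\nu_{hY}(\gamma S)\le C\,\nu_Y(S)$ for almost every $Y$. Integrating and using the $h$-invariance of $m$ gives (3) for this $S$.

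Now let $S\subseteq Z$ be arbitrary and let $\varepsilon>0$. Since $Z$ is dense, there is a union $K$ of at most two disjoint good arcs with $\ell(\gamma K)>1-\varepsilon$. By (2), $\nu(Z\setminus\gamma K)<\varepsilon$. Therefore
$$\nu(\gamma S)\le\nu(\gamma(S\cap K))+\varepsilon\le C\,\nu(S)+\varepsilon,$$
which proves (3).

**Step 4: the paradox.** Choose one point in each $\Gamma$-orbit in $Z$. For $\gamma\in\{\alpha^{\pm1},\beta^{\pm1}\}$, let $Z_\gamma$ consist of the points $wz$, where $z$ is a chosen point and $w$ is a reduced word beginning with $\gamma$. The action on $Z$ is free, so these four sets are disjoint. Moreover,
$$Z=Z_\alpha\cup\alpha Z_{\alpha^{-1}}=Z_\beta\cup\beta Z_{\beta^{-1}}.$$
By (3),
$$2\le\nu(Z_\alpha)+C\,\nu(Z_{\alpha^{-1}})+\nu(Z_\beta)+C\,\nu(Z_{\beta^{-1}})\le C<2,$$
a contradiction. ∎

Steps 1–4 show directly that the action of $H$ on $\mathbf P^1$ is not extensively amenable. Every action of an amenable group is extensively amenable, so they also reprove that the discrete group $H$ is not amenable.

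## 5. A Polish example

A topological group is *amenable* if its bounded right-uniformly continuous functions admit a left-invariant mean. These are the bounded $f$ with $\sup_g|f(ug)-f(g)|\to0$ as $u\to e$.

**Proposition D.** *There is a Polish group $\widehat G$, acting continuously on a countable discrete set $X$, such that:*

1. *$\widehat G$ is skew-amenable but not amenable;*
2. *for every non-trivial group $A$, the group $A^{(X)}\rtimes\widehat G$ is not skew-amenable.*

*In particular, skew-amenable Polish groups are not closed under extensions.*

*Proof.* Keep $X$ and $t$ from §2. For $i\in\mathbb Z$ put
$$V_i=\{n\in\mathbb F_2^{\mathbb Z}:n_j=e\text{ for all }j\ge i\}.$$
Let $\widehat N=\bigcup_iV_i$ and $\widehat G=\widehat N\rtimes\langle t\rangle$, acting on $X$ by the same formulas as before.

The $V_i$ form a chain of normal subgroups of $\widehat N$ with trivial intersection, and $tV_it^{-1}=V_{i+1}$. So they are a base at $e$ for a Hausdorff group topology, which we give to $\widehat G$. The open subgroup $V_0$ is a countable product of countable discrete groups, and it has countable index. Hence $\widehat G$ is Polish. The action on $X$ is continuous because $V_j$ fixes each point $(\gamma,j)$.

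If $n\in V_i$, then $t^{-k}nt^k\in V_{i-k}$, so $t^{-k}nt^k\to e$. By Lemma 1, $\widehat G$ is skew-amenable. The second half of the proof of Theorem A applies word for word and proves assertion 2.

Finally, define $\pi\colon\widehat G\to\mathbb F_2$ by $\pi(nt^k)=n_0$. Then
$$\pi(ng)=n_0\,\pi(g)\qquad(n\in\widehat N,\ g\in\widehat G).$$
For $\varphi\in\ell^\infty(\mathbb F_2)$, the function $\varphi\circ\pi$ is therefore invariant under left multiplication by the open subgroup $V_0$. So it is right-uniformly continuous. If $\widehat G$ were amenable, with invariant mean $M$, then $\varphi\mapsto M(\varphi\circ\pi)$ would be a left-invariant mean on $\mathbb F_2$. ∎

The last paragraph also applies to the three-generator group $G$ of §2, with the stabiliser of $(e,0)$ in place of $V_0$. So that group too is skew-amenable but not amenable.
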